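\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\osc{\operatorname{osc}}
\def\diam{\operatorname{diam}}
\def\eps{\varepsilon}
\def\rmin{r_{\min}}
\def\rmax{r_{\max}}
\def\M{\mathcal M}

\begin{document}

\title[Metrics on the Sierpinski carpet]{Metrics on the Sierpinski carpet by weights without full symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all self-similar weights on the Sierpinski carpet whose chain pseudometric is a metric quasisymmetric to the Euclidean one. They have three parameters, subject to $2a+b\ge1$, $2a+c\ge1$ and $a+b+c\ge1$. The case $b=c$ is Kigami's conjecture, proved by Gu, Qiu and Ruan. For eight arbitrary weights we characterize the interior of the set of weights giving a metric, and prove that this set has no finite description by algebraic operations, exponentials and logarithms. As an application, we find all self-similar measures for which the time-changed Brownian motion has two-sided sub-Gaussian heat kernel estimates in some quasisymmetric metric. Volume doubling is not sufficient.
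\end{abstract}
\maketitle

\section{Introduction}

The Brownian motion on the Sierpinski carpet $K$ was constructed by Barlow and Bass, who also proved sub-Gaussian estimates for its heat kernel \cite{BB89,BB90,BB92}. Kusuoka and Zhou \cite{KZ} gave a second construction, and uniqueness was established in \cite{BBKT}. The associated Dirichlet form $(\mathcal E,\mathcal F)$ is a resistance form, and its resistance metric satisfies $R(x,y)\asymp|x-y|^{\log\rho/\log3}$ for a constant $\rho>1$.

Time changes of this process by self-similar measures $\mu$ were studied by Barlow and Kumagai \cite{BK} and by Kigami \cite{Kig09,Kig12}. One looks for a metric $d$ and an exponent $\beta>1$ such that the heat kernel of $(\mathcal E,\mathcal F)$ on $L^2(K,\mu)$ satisfies
\begin{equation}\label{HK}
p_t(x,y)\asymp\frac1{V_d(x,t^{1/\beta})}\exp\Big(-C\Big(\frac{d(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}}\Big),\qquad x,y\in K,\ t>0.
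\end{equation}
Here $V_d(x,s)$ is the $\mu$-measure of the $d$-ball of radius $s$ about $x$, and $C$ may differ in the two bounds. Kigami's candidates for $d$ are built from weights, as follows.

Let $p_1=(0,0)$, $p_2=(\frac12,0)$, $p_3=(1,0),\dots,p_8=(0,\frac12)$ be the vertices and side midpoints of the unit square, in counterclockwise order. Put $F_i(x)=(x+2p_i)/3$, so that $K=\bigcup_{i=1}^8F_i(K)$. For a word $w=w_1\cdots w_n$ of length $|w|=n\geq0$, write $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and call $K_w=F_w(K)$ an \emph{$n$-cell}, or a cell of level $n$. Given $r\in(0,1)^8$, its \emph{weight} is $g(w)=r_{w_1}\cdots r_{w_n}$. A \emph{chain} is a finite sequence of cells in which consecutive terms intersect, and its weight is the sum of the weights of its terms. Define
\[
D_r(x,y)=\inf\{\text{weight of a chain whose first cell contains $x$ and last cell contains $y$}\}.
\]
This is a continuous pseudometric on $K$. The basic problem is to find the set
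\[
\M=\{r\in(0,1)^8:\ D_r\text{ is a metric}\}.
\]

We call $r$ \emph{axial} if
\[
r_1=r_3=r_5=r_7=a,\qquad r_2=r_6=b,\qquad r_4=r_8=c.
\]
This is the class that matters for \eqref{HK}, since a self-similar measure is volume doubling exactly when its weights are axial \cite[Theorem 3.4.5]{Kig09}. In the fully symmetric case $b=c$, Gu, Qiu and Ruan \cite{GQR} proved Kigami's conjecture that $r\in\M$ if and only if $2a+b\ge1$ and $a+2b\ge1$. Gu, Lau, Qiu and Ruan \cite{GLQR} continued the study on nested fractals and generalized carpets, again for symmetric weights. Our first result covers the whole axial class.

\begin{theorem}\label{th1}
For axial $r$, $D_r$ is a metric if and only if
\[
\lambda(r):=\min\{2a+b,\ 2a+c,\ a+b+c\}\ge1.
\]
\end{theorem}

The harder half of the proof in \cite{GQR} folds chains across diagonal lines. Such a reflection exchanges $b$ and $c$, so it is not available here. We construct Lipschitz functions instead, by a linear subdivision rule which, in a suitable norm, contracts by the factor $r_i$ on the $i$-th cell (Lemma \ref{subdiv}).

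\medskip

Next let $r$ be arbitrary, with least entry $\rmin$ and greatest entry $\rmax$. Extend cells and weights periodically to $K+\mathbb Z^2$. A chain there is \emph{crossing} if, for some integer $j$, it meets both lines $x_1=j$ and $x_1=j+1$, or both lines $x_2=j$ and $x_2=j+1$. Let $L_n(r)$ be the least weight of a crossing chain of $n$-cells. Finding it is a finite shortest path problem.

\begin{theorem}\label{th2}
A vector $r\in(0,1)^8$ is an interior point of $\M$ if and only if $L_n(r)>9/\rmin$ for some $n\ge1$.
\end{theorem}

Since $D_r$ increases with $r$, each ray from the origin contains at most one boundary point of $\M$. We do not decide which non-axial boundary points belong to $\M$.

One would like to replace the infinitely many conditions in Theorem \ref{th2} by finitely many, as in Theorem \ref{th1}. This is impossible, even for weights that are symmetric in both diagonals. For $\alpha,\theta>0$ and $0<\eps<1$, define $r(\alpha,\theta,\eps)$ by
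\begin{equation}\label{family}
\begin{gathered}
r_2=r_4=r_6=r_8=b=(1+\theta\eps^{2\alpha+1})^{-1},\\
r_1=r_5=A=b\eps^{2\alpha},\qquad r_3=r_7=B=b\eps^{2\alpha+2}.
\end{gathered}
\end{equation}

\begin{theorem}\label{th3}
Suppose $2\alpha\notin\mathbb Z$, and put $\theta_\alpha=2\cos\frac{\pi}{\lfloor2\alpha\rfloor+4}$. If $\theta<\theta_\alpha$, then $r(\alpha,\theta,\eps)\in\M$ for all small $\eps$. If $\theta>\theta_\alpha$, then $r(\alpha,\theta,\eps)\notin\M$ for all small $\eps$. Consequently, $\M$ is not definable in any o-minimal expansion of the real field.
\end{theorem}

In particular, by Wilkie's theorem \cite{Wil}, $\M$ is not described by any finite formula made of inequalities, arithmetic operations, $\exp$, $\log$ and quantifiers over real numbers.

\medskip

We then turn to the geometry of the metrics. A metric $d$ on $K$ is called \emph{quasisymmetric} if $d(x,y)/d(x,z)\le h(|x-y|/|x-z|)$ for some homeomorphism $h$ of $[0,\infty)$ and all $x,y,z$ with $x\ne z$. It satisfies the \emph{chain condition} if there is $C$ such that, for all $x,y$ and $m\ge1$, there are points $x=q_0,\dots,q_m=y$ with $d(q_i,q_{i+1})\le Cd(x,y)/m$.

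\begin{theorem}\label{th4}
For $r\in(0,1)^8$, $D_r$ is a quasisymmetric metric if and only if $r$ is axial and $\lambda(r)\ge1$. In that case, $D_r$ satisfies the chain condition if and only if $\lambda(r)=1$ and
\begin{equation}\label{cc}
b=c\qquad\text{or}\qquad b+c+\min\{b,c\}<1.
\end{equation}
\end{theorem}

For fully symmetric weights the chain condition holds on the whole critical set \cite{GQR,GLQR}. The extra restriction \eqref{cc} is reflected in the heat kernel.

\begin{theorem}\label{th5}
Let $\mu$ be a self-similar probability measure on $K$ with positive weights $\mu_i$. Then \eqref{HK} holds for some quasisymmetric metric $d$ and some exponent greater than $1$ if and only if $(\mu_i)$ is axial and the weights $r_i=(\mu_i/\rho)^{1/\beta}$, with $\beta$ determined by $\lambda(r)=1$, satisfy \eqref{cc}. The exponent is then necessarily this $\beta$, and $d\asymp D_r$.
\end{theorem}

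For axial $\mu$, the estimate therefore holds whenever $\mu_1\ge\max\{\mu_2,\mu_4\}$. It fails for every quasisymmetric metric when $\mu_1\le\min\{\mu_2,\mu_4\}$ and $\mu_2\ne\mu_4$.

\medskip

Section \ref{sec2} proves Theorem \ref{th1}. Section \ref{sec3} treats general weights and proves Theorems \ref{th2} and \ref{th3}. Theorems \ref{th4} and \ref{th5} are proved in Section \ref{sec4}, which is independent of Section \ref{sec3}.

\section{Metrics by axial weights}\label{sec2}

We write $D$ for $D_r$. The vertices, sides and midpoints of $K_w$ are the vertices, sides and side midpoints of the square $F_w([0,1]^2)$. All of them lie in $K_w$, and two intersecting $n$-cells share a vertex. We call $K_{wi}$ a \emph{corner son} of $K_w$ if $i$ is odd, and a \emph{middle son} if $i$ is even. Let $V_n$ be the set of vertices of $n$-cells, and $V_*=\bigcup_nV_n$. The oscillation of a function $f$ on the four vertices of $K_w$ is denoted by $\osc_wf$.

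Necessity comes from the same line segments as in the symmetric case, where it is due to Kigami (see \cite{GQR}).

\begin{proof}[Proof of the ``only if\," part of Theorem \ref{th1}]
The $n$-cells along the bottom side form a chain between $p_1$ and $p_3$ of weight $(2a+b)^n$. Those along the left side give $D(p_1,p_7)\le(2a+c)^n$. A segment joining the midpoints of two adjacent sides of $K$ is the union of three segments of the same kind in $1$-cells of weights $b,a,c$. Iterating gives $D(p_2,p_4)\le(a+b+c)^n$. Now let $n\to\infty$.
\end{proof}

For sufficiency we use the following lemma, valid for every $r\in(0,1)^8$.

\begin{lemma}\label{lip}
\textup{(1)} If $f:V_*\to\mathbb R$ satisfies $\osc_wf\le g(w)$ for all $w$, then $f$ extends to $K$ with $|f(x)-f(y)|\le CD(x,y)$, where $C$ depends only on $r$.

\textup{(2)} Suppose that, for each $n$, every $\varphi:V_n\to\mathbb R$ has an extension $f$ to $V_*$ such that $\sup_w\osc_wf/g(w)<\infty$, and such that $f$ is constant on $V_*\cap K_u$ whenever $|u|=n$ and $\osc_u\varphi=0$. Then $D$ is a metric.
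\end{lemma}

\begin{proof}
(1) Each vertex of a son of $K_w$ is also a vertex of a corner son, and the latter shares a vertex with $K_w$. Summing a geometric series, we see that the oscillation of $f$ on $V_*\cap K_w$ is at most $Cg(w)$. Since intersecting $n$-cells share a vertex, $f$ is uniformly continuous. Its continuous extension has oscillation at most $Cg(w)$ on $K_w$. Add these bounds along a chain.

(2) Given $x\ne y$, take disjoint cells of the same level containing them. Let $\varphi$ be the indicator function of the vertices of the first cell, and apply (1) to a multiple of $f$.
\end{proof}

Thus the ``if\," part of Theorem \ref{th1} follows from the next proposition.

\begin{proposition}\label{ext}
Let $r$ be axial with $\lambda(r)\ge1$. There is $C$ such that, for each $n$, every $\varphi:V_n\to\mathbb R$ has an extension $f$ to $V_*$ with
\[
\osc_{uv}f\le C\,g(v)\osc_u\varphi\qquad\text{for all words $u,v$ with }|u|=n.
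\]
\end{proposition}

By a reflection in the diagonal we may assume $b\le c$. There are two cases.

\subsection{The case $a\le b$}
Let $\Phi$ be the distribution function of the measure on $[0,1]$ under which the ternary digits are independent, with probabilities $(a,b,a)/(2a+b)$. Since $a\le b\le c$ and $2a+b\ge1$, the functions $\Phi(x_1)$ and $\Phi(x_2)$ both have oscillation at most $g(v)$ on $K_v$. For $|u|=n$, let $P_u$ be the bilinear interpolant of $\varphi\circ F_u$ at the vertices of the unit square, and put
\[
f(F_u(x_1,x_2))=P_u(\Phi(x_1),\Phi(x_2)).
\]
These definitions agree on common sides and vertices, and the required estimate follows.

\subsection{The case $a>b$}
It suffices to prove the proposition for smaller weights. Replace $c$ by $\min\{a,c\}$, and then divide the three parameters by their sum, which is at least $1$. We may thus assume
\begin{equation}\label{crit}
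a+b+c=1,\qquad b\le c\le a.
\end{equation}

Let $U_m$ be the set of vertices and midpoints of $m$-cells. Call $f:U_0\to\mathbb R$ \emph{balanced} if $f(p_2)+f(p_6)=f(p_4)+f(p_8)$. At a vertex of the unit square, let $z$ be the value of $f$, and let $h$ and $v$ be its values at the midpoints of the horizontal and the vertical side through that vertex. Attach to the vertex the numbers
\[
\xi=h-v,\qquad \eta=\frac{c(h-z)+b(v-z)}a .
\]
Let $\|f\|$ be the maximum of $|\xi|$ and $|\eta|$ over the four vertices. Since
\[
(b+c)(h-z)=a\eta+b\xi,\qquad (b+c)(v-z)=a\eta-c\xi,
\]
$\|f\|$ is comparable to the oscillation of $f$ on $U_0$.

\begin{lemma}\label{subdiv}
Assume \eqref{crit}. Every balanced $f$ extends to $U_1$ so that each $f\circ F_i$ is balanced and $\|f\circ F_i\|\le r_i\|f\|$. The new values on a side of the unit square depend only on the three old values on that side, by the same rule for opposite sides.
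\end{lemma}

\begin{proof}
We define $f$ in the quadrant $[0,\frac12]^2$. In the other quadrants we use the images of this definition under the reflections in $x_1=\frac12$ and $x_2=\frac12$, which preserve the weights and $\|\cdot\|$.

Let $z,h,v,\xi,\eta$ refer to $p_1$, and put
\[
s=h-z,\qquad t=v-z,\qquad \zeta=f(p_4)-h=f(p_6)-v.
\]
Then $\xi=s-t$, $a\eta=cs+bt$ and $|\xi|,|\eta|,|\zeta|\le\|f\|$. Write $f_{ij}=f(i/6,j/6)$, so that $f_{00}=z$, $f_{30}=h$ and $f_{03}=v$. Define
\begin{align*}
f_{10}&=z+as,& f_{20}&=h-bs,& f_{21}&=h-b\xi,& f_{32}&=f_{21}+b\zeta,\\
f_{01}&=z+at,& f_{02}&=v-ct,& f_{12}&=v+c\xi,& f_{23}&=f_{12}+c\zeta,
\end{align*}
and
\[
f_{22}=f_{12}+\frac{c(a\xi+b\zeta)}{b+c}=f_{21}+\frac{b(c\zeta-a\xi)}{b+c}.
\]
The two expressions for $f_{22}$ agree because $f_{21}-f_{12}=a\xi$. We have
\[
f_{32}=h+b\big(f(p_4)+f(p_8)-2h\big),\qquad f_{23}=v+c\big(f(p_2)+f(p_6)-2v\big),
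\]
so the definitions in adjacent quadrants are consistent. The assertion about sides is clear from the formulas.

The values at the left and right midpoints of $K_2$ are $h+b(f(p_8)-h)$ and $h+b(f(p_4)-h)$, whose sum is $f_{30}+f_{32}$. So $f\circ F_2$ is balanced, and likewise $f\circ F_8$. Also $f\circ F_1$ is balanced, since $f_{10}-f_{01}=a\xi=f_{21}-f_{12}$.

It remains to compute the pair $(\xi',\eta')$ at each vertex of a son in the quadrant. We use
\[
f_{10}-f_{20}=-cs,\quad f_{21}-f_{20}=bt,\quad f_{12}-f_{02}=cs,\quad f_{01}-f_{02}=-bt,
\]
the identity $b^2t-c^2s=(b-c)a\eta-bc\,\xi$, and the two formulas for $f_{22}$. The result is
\[
\begin{array}{c|c|c|c}
\text{cell}&\text{vertex }(i,j)&\xi'&\eta'\\ \hline
K_1&(0,0)&a\xi&a\eta\\
K_1&(2,0)&-a\eta&(b-c)\eta-(bc/a)\xi\\
K_1&(0,2)&a\eta&(c-b)\eta+(bc/a)\xi\\
K_1&(2,2)&-a\xi&(b-c)\xi-(bc/a)\zeta\\ \hline
K_2&(2,0)&b\xi&b\eta\\
K_2&(2,2)&b\zeta&b\xi\\ \hline
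K_8&(0,2)&c\xi&c\eta\\
K_8&(2,2)&-c\zeta&-c\xi
\end{array}
\]
Finally, $(c-b)+bc/a\le a$, because this is equivalent to $(a-c)(a+b)\ge0$. Hence every entry belonging to $K_i$ is at most $r_i\|f\|$ in absolute value.
\end{proof}

To finish the proof of Proposition \ref{ext}, extend $\varphi$ to $U_n$ by giving each midpoint the mean of the values at the ends of its side. The resulting $f$ is balanced on every $n$-cell $K_u$, and $\|f\circ F_u\|\le C\osc_u\varphi$. Apply Lemma \ref{subdiv} in all $n$-cells, then in all $(n+1)$-cells, and so on. By the last assertion of the lemma, the extensions agree on common sides. We obtain $\|f\circ F_{uv}\|\le g(v)\|f\circ F_u\|$. This proves Proposition \ref{ext}, and with it Theorem \ref{th1}.\qed

\section{Metrics by general weights}\label{sec3}

\subsection{A criterion by crossing chains}
The following argument resembles the multiplicativity estimates for combinatorial moduli (see \cite{CP,Kig20}). Neighbouring cells need not have comparable weights here. We deal with this by passing to the parent of the lightest neighbour.

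\begin{proof}[Proof of Theorem \ref{th2}]
A vector $r$ is interior to $\M$ if and only if $tr\in\M$ for some $t<1$. Also $L_n(tr)=t^nL_n(r)$. So it suffices to prove:
\begin{enumerate}
\item[(i)] if $r\in\M$, then $\inf_nL_n(r)>0$;
\item[(ii)] if $L_n(r)\ge9/\rmin$ for some $n\ge1$, then $r\in\M$.
\end{enumerate}

(i) Take a chain that meets, say, $x_1=j$ and $x_1=j+1$. It contains a point $z$ on $x_1=j+\frac12$. The closed square of side $\frac23$ centred at $z$ is interior to a union of two vertically adjacent unit squares. So within this union there is a sub-chain from $z$ to the boundary of the small square. Mapping the two copies of $K$ onto $K_1\cup K_8$ decreases all weights. Hence
\[
L_n(r)\ge\min\{D(x,y):|x-y|_\infty\ge\tfrac19\}>0 .
\]

(ii) Let $\Delta_m\ge\rmin^m$ be the least weight of a crossing chain of cells of level at most $m$. We claim that
\begin{equation}\label{super}
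\Delta_{m+n+1}\ge\min\{\rmin^n,\ \rmin L_n(r)\Delta_m/9\}.
\end{equation}
It is enough to consider a crossing chain $\gamma$ with levels between $n+1$ and $m+n+1$. Let $S$ be the set of $(n+1)$-cells that contain a term of $\gamma$. For $Q\in S$, let $Q^*$ be a lightest $(n+1)$-cell meeting $Q$.

Follow $\gamma$, forwards or backwards, from a term in $Q$ until it first meets the boundary of the concentric square three times as large as $Q$. This sub-chain lies in $(n+1)$-cells meeting $Q$, and its dilation by $3^{n+1}$ is crossing. So its weight is at least $g(Q^*)\Delta_m$. Each term of $\gamma$ is used for at most nine cells $Q$. Therefore $\gamma$ has weight at least $\frac19\Delta_m\sum_{Q\in S}g(Q^*)$.

Choose a chain $Q_1,\dots,Q_k$ in $S$, without repetitions, from one of the two crossed lines to the other. The row and column indices of $Q_i^*$ and $Q_{i+1}^*$ differ by at most $3$, so their parents intersect. The parents of $Q_1^*$ and $Q_k^*$ meet the two lines. Thus the parents form a crossing chain of $n$-cells, and $\sum_{Q\in S}g(Q^*)\ge\rmin L_n(r)$. This proves \eqref{super}.

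By induction, $\Delta_m\ge\rmin^n$ for all $m$. If $|x-y|_\infty\ge2\cdot3^{-k}$, a chain between $x$ and $y$ either contains a cell of level less than $k$, or becomes crossing after dilation by $3^k$. In both cases its weight is at least $\rmin^{k+n}$.
\end{proof}

\subsection{Diagonally symmetric weights}
Let $r$ be given by \eqref{family}, with $2\alpha\notin\mathbb Z$. Constants below may depend on $\alpha$ and $\theta$, but not on $\eps$. Note that
\[
1-b=\theta\sqrt{AB},\qquad \sqrt{AB}=\eps A .
\]
Each side of a cell has an \emph{$A$-end} and a \emph{$B$-end}, according to the relative weight of the corner son there. A side of an $m$-cell is \emph{shared} if it is a side of another $m$-cell, and \emph{free} otherwise. On a shared side, the $A$-end of one cell is the $B$-end of the other. So, if the two cells have weights $(s,t)$, the thirds of the side are shared by cells of weights
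\begin{equation}\label{thirds}
(As,Bt),\qquad(bs,bt),\qquad(Bs,At).
\end{equation}
If $t/s=\eps^{2k}$, then $k$ is replaced by $k+1$, $k$, $k-1$, respectively. Between adjacent sons of one cell, $|k|$ is $\alpha$ or $\alpha+1$. Hence $k\in\pm\alpha+\mathbb Z$ for every shared side.

The threshold $\theta_\alpha$ is the top eigenvalue of the path graph on
\[
I=(\alpha+\mathbb Z)\cap[-\alpha-1,\alpha+1],
\]
which has $\lfloor2\alpha\rfloor+3$ points. Define
\[
\psi(k)=\psi(-k)=\sin\frac{\pi(\alpha+2-k)}{\lfloor2\alpha\rfloor+4}\quad(k\in I),
\]
and $\psi=0$ elsewhere on $\mathbb R$. Since $I$ and $-I$ lie in different cosets of $\mathbb Z$, this is consistent, and
\begin{equation}\label{eigen}
\psi(k-1)+\psi(k+1)=\theta_\alpha\psi(k)\qquad\text{whenever }\psi(k)>0 .
\end{equation}

\begin{lemma}\label{collapse}
If $\theta>\theta_\alpha$ and $\eps$ is small, then $D(p_1,p_3)=0$.
\end{lemma}

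\begin{proof}
Put $X=D(p_1,p_3)$. By symmetry, this is the distance between the ends of any side of $K$. Multiply the weights in $K$ by $s$ and those in $K-(0,1)$ by $t$. Let $H(s,t)$ be the infimum of the weights of chains between $p_1$ and $p_3$ in the union of these two sets. Then $H$ is homogeneous of degree one and $H(s,t)\le X\min\{s,t\}$. A half-turn shows that $H$ is symmetric, and a diagonal reflection shows that vertical sides give the same function. By \eqref{thirds},
\[
H(s,t)\le H(As,Bt)+bH(s,t)+H(Bs,At).
\]
So the even function $\chi(k)=H(\eps^{-k},\eps^k)$ satisfies
\[
\theta\chi(k)\le\chi(k+1)+\chi(k-1),\qquad \chi(k)\le X\eps^{|k|}.
\]
There is $\delta>0$ such that $|k|\ge\alpha+1+\delta$ on $(\alpha+\mathbb Z)\setminus I$. Multiply the first inequality by $\psi(k)$, sum over $I$, and use \eqref{eigen}. This gives
\[
(\theta-\theta_\alpha)\sum_{k\in I}\psi(k)\chi(k)\le2X\eps^{\alpha+1+\delta}.
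\]
Hence $\chi\le CX\eps^{\alpha+1+\delta}$ on $\pm\alpha+\mathbb Z$. It follows that the ends of a side shared by cells of weights $s,t$ are at distance at most $CX\eps^{\alpha+1+\delta}\sqrt{st}$.

Let $Y=D((0,\frac13),(1,\frac13))$. Consider the points
\[
(0,\tfrac13),\ (\tfrac13,\tfrac13),\ (\tfrac13,\tfrac29),\ (\tfrac13,\tfrac19),\ (\tfrac23,\tfrac19),\ (\tfrac23,\tfrac29),\ (\tfrac23,\tfrac13),\ (1,\tfrac13).
\]
The middle two are the images of the outer two under $F_2$, so their distance is at most $bY$. Each of the other six steps is a shared side with $st\le A$. Thus
\[
(1-b)Y\le6CX\eps^{\alpha+1+\delta}\sqrt A .
\]
Since $1-b=\theta\eps^{\alpha+1}\sqrt{bA}$, we get $Y\le C'\eps^\delta X$. Finally,
\[
X\le AX+Y+BX\le(A+B+C'\eps^\delta)X,
\]
which forces $X=0$ for small $\eps$.
\end{proof}

\begin{lemma}\label{survive}
If $\theta<\theta_\alpha$ and $\eps$ is small, then $D$ is a metric.
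\end{lemma}

\begin{proof}
Fix $\theta'\in(\theta,\theta_\alpha)$, and put
\[
\omega(k)=\eps^{-k}\psi(k),\quad \kappa=\theta'/\theta_\alpha,\quad \tau=\theta'\sqrt{AB},\quad M=\omega(\alpha+1)/\kappa .
\]
As $\eps\to0$ we have $M\to\infty$ and $b\to1$. Take $\eps$ so small that
\begin{equation}\label{small}
\tau\le\kappa A,\qquad \kappa M+2\le bM,\qquad(\theta'-\theta)M\ge2,
\end{equation}
and that $\omega(j)\le\omega(k)$ whenever $j\le k$ and $\psi(k)>0$. The last requirement can be met because $\psi$ has finite support.

For $t/s=\eps^{2k}$, define $G(s,t)=\sqrt{st}\,\psi(k)=t\,\omega(k)$. This function is symmetric, and by \eqref{eigen},
\begin{equation}\label{G1}
G(s,t)\le G(As,Bt)+G(bs,bt)+G(Bs,At).
\end{equation}
If $G(s,t)>0$, then $k\le\alpha+1$, and therefore
\begin{equation}\label{G2}
G(s,t)\le\kappa Mt,\quad G(Bs,At)\le G(bt,At),\quad G(As,Bt)\le G(bt,Bt).
\end{equation}
Since $\psi(\alpha)=\theta_\alpha\psi(\alpha+1)$, we also have
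\begin{equation}\label{G3}
\tau Mt=G(bt,At).
\end{equation}

We verify the hypothesis of Lemma \ref{lip}(2). Fix $n$. Give the $n$-cells $K_u$ new weights $\tilde g(u)\in\{b,A\}$ in a checkerboard pattern, and put $\tilde g(uv)=\tilde g(u)g(v)$. Then $\tilde g\le C_{n,r}\,g$ on words of length at least $n$. In the rest of the proof, weights refer to $\tilde g$.

For $m\ge n$, call a function on $V_m$ \emph{good} if its increment along each side of each $m$-cell, of weight $t$, has absolute value at most
\begin{itemize}
\item $G(s,t)$, if the side is shared with a cell of weight $s$;
\item $Mt$, if the side is free, $m>n$, and the cell is a middle son;
\item $\kappa Mt$, for every other free side.
\end{itemize}
Since $G(b,A)>0$, a small positive multiple of any function on $V_n$ is good. So it suffices to extend a good function on $V_m$ to a good function on $V_{m+1}$, by a rule that preserves constants on each cell.

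The rule is as follows. On a shared side, divide the increment among the thirds in proportion to the three terms on the right of \eqref{G1}; a zero increment is divided into zeros. On a free side, give the fractions $\tau$, $1-\tau$, $0$ to the third at the $A$-end, the middle third, and the third at the $B$-end. Three vertices of every corner son now have values. Choose the fourth so that opposite sides of that son have equal increments.

Fix an $m$-cell of weight $t$. The sides of its sons are of three kinds.

\emph{Thirds of old sides.} For a shared side the bounds follow from \eqref{G1}. For a free side they follow from $1-\tau\le b$ and $\tau\le\kappa A$.

\emph{Sides between two sons.} By \eqref{G2} and \eqref{G3}, the increment on a third at an $A$-end is at most $G(bt,At)$ in absolute value. At a $B$-end it is at most $G(bt,Bt)$. These are exactly the bounds required on the opposite side of the corner son. Note that both are at most $t$.

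\emph{Sides of the central hole.} Such a side is a free side of a middle son, so we need the bound $Mbt$. Let $E$ be the side of the parent along which this son lies. The increment in question is a signed sum of the increments on the middle third of $E$ and on one end third of each side perpendicular to $E$.

If the increment on $E$ is at most $\kappa Mt$ in absolute value, the sum is bounded by $(\kappa M+2)t\le Mbt$. Otherwise $E$ is free, $m>n$, and the parent is itself a middle son. Its sides perpendicular to $E$ are then shared with corner sons of weights $s\le t$. Their end thirds have increments at most $\sqrt{ABst}\le t\sqrt{AB}$. By \eqref{small}, the sum is bounded by
\[
(1-\theta'\sqrt{AB})Mt+2t\sqrt{AB}\le(1-\theta\sqrt{AB})Mt=Mbt .
\]
Thus the extension is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The first two assertions are Lemmas \ref{survive} and \ref{collapse}. Suppose $\M$ is definable in an o-minimal expansion of the real field. By Speissegger's theorem \cite{Spe}, the structure remains o-minimal when $\exp$ is added. Let $\Theta(\alpha)$ be the supremum of those $\theta$ for which $r(\alpha,\theta,\eps)\in\M$ for all small $\eps$. The set of real values that $\Theta$ takes throughout some open interval is then definable. It equals $\{2\cos(\pi/j):j=4,5,\dots\}$. This is not a finite union of points and intervals, which contradicts o-minimality.
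\end{proof}

\section{Application to heat kernel estimates}\label{sec4}

\subsection{Adaptedness and quasisymmetry}
For $x\ne y$, let $n(x,y)$ be the least $n\ge0$ with $|x-y|_\infty\ge3^{-n-1}$. The next lemma says in particular that $D$ is adapted to $g$ in Kigami's sense; compare \cite[Theorem 2.3.16]{Kig09} and \cite{GQR}.

\begin{lemma}\label{adapt}
Let $r$ be axial with $\lambda(r)\ge1$. If $x\in K_w$, $y\in K_{w'}$ and $|w|=|w'|=n(x,y)$, then $K_w\cap K_{w'}\ne\emptyset$ and $D(x,y)\asymp g(w)\asymp g(w')$.
\end{lemma}

\begin{proof}
Let $N(i)$ count the ternary digits of $i$ that equal $1$. The $m$-cell in column $i$ and row $j$, numbered from $0$, has weight $a^m(b/a)^{N(i)}(c/a)^{N(j)}$. Since $|N(i+1)-N(i)|=1$, intersecting $m$-cells have comparable weights. The cells $K_w$ and $K_{w'}$ intersect by the choice of $n=n(x,y)$. This gives the upper bound for $D$.

Take an $(n+2)$-cell with $x\in K_u\subset K_w$, and apply Proposition \ref{ext} to the indicator function of its vertices on $V_{n+2}$. The extension satisfies $\osc_vf\le Cg(v)/g(u)$ for $|v|\ge n+2$, by comparability. The same holds for shorter $v$: then $\osc_vf\le1$, and $\osc_vf=0$ unless $K_v$ contains an $(n+2)$-cell meeting $K_u$. An $(n+2)$-cell containing $y$ is disjoint from $K_u$, so $f(x)=1$ and $f(y)=0$. Lemma \ref{lip}(1) gives $g(u)\le CD(x,y)$.
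\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{th4}]
Let $r$ be axial with $\lambda(r)\ge1$, and put $k=n(x,y)-n(x,z)$. Then $|x-y|/|x-z|\asymp3^{-k}$, while Lemma \ref{adapt} gives $D(x,y)/D(x,z)\le C\max\{\rmax^k,\rmin^k\}$. So $D$ is quasisymmetric.

Conversely, suppose $D$ is a quasisymmetric metric. Fix $o\in K\cap(0,1)^2$, and let $\delta\in(0,1]$ be its $D$-distance to the boundary of the unit square. A chain starting at $F_w(o)$, stopped when it first meets a side of $K_w$, either consists of subcells of $K_w$ or has a term containing $K_w$. Hence $\delta g(w)\le\diam_DK_w\le g(w)$.

By quasisymmetry, intersecting cells of the same level have comparable $D$-diameters (see \cite[Proposition 10.8]{Hei}), and hence comparable weights. Write $i^n$ for the word consisting of $n$ letters $i$. For all $n$, the cell $K_{1i^n}$ meets $K_{8j^n}$ when $(i,j)=(7,1),(6,2),(5,3)$, and meets $K_{2j^n}$ when $(i,j)=(3,1),(4,8)$. Thus $r_i=r_j$ for these five pairs, and $r$ is axial. Theorem \ref{th1} gives $\lambda(r)\ge1$.
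\end{proof}

\subsection{Chain condition and heat kernel bounds}
The second assertion of Theorem \ref{th4} follows from the next two lemmas. In both, $r$ is axial, $\lambda(r)\geq 1$ and, without loss of generality, $b\le c$.

\begin{lemma}
If $\lambda(r)=1$ and \eqref{cc} holds, then $D$ satisfies the chain condition.
\end{lemma}

\begin{proof}
Let $\ell_n(x,y)$ be the least weight of a chain of $n$-cells between $x$ and $y$. We first show that $\ell_n$ is bounded on $P\times P$, uniformly in $n$, where $P$ is either the set of midpoints or the set of vertices of $K$.

If $a+b+c=1$, take the midpoints and use the diagonal chains of Section \ref{sec2}. Otherwise $2a+b=1$, and we take the vertices. Horizontal sides cost at most $1$, and so do vertical sides if $b=c$. If $2b+c<1$, put $v_n=\ell_n(p_1,p_7)=\ell_n(p_3,p_5)$. Follow the bottom of $K_1$, the left side of $K_2$, the right side of $K_8$, the left side of $K_6$ and the top of $K_7$. This gives $v_{n+1}\le2a+(2b+c)v_n$, so $v_n$ is bounded.

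In either case $P\subset\bigcup_iF_i(P)$, and $F_i(P)$ meets $F_{i+1}(P)$. Hence $M_n=\sup_{x\in K,\,p\in P}\ell_n(x,p)$ satisfies $M_{n+1}\le\rmax M_n+C$. So $\ell_n$ is bounded on $K\times K$, uniformly in $n$.

Given $x\ne y$ and $m$, apply this inside the two cells of Lemma \ref{adapt}. We get a chain between $x$ and $y$ of weight at most $CD(x,y)$, each of whose terms has weight at most $D(x,y)/m$. Cut it into at most $m$ consecutive blocks of weight at most $(C+1)D(x,y)/m$.
\end{proof}

\begin{lemma}
If $\lambda(r)>1$ or \eqref{cc} fails, then $D$ does not satisfy the chain condition.
\end{lemma}

\begin{proof}
Suppose the chain condition holds. If $\lambda(r)>1$, we argue as in \cite{GQR}. For some $s>1$ the vector $r^s=(r_i^s)$ lies in $\M$, and $D_{r^s}\le D^s$. The chain condition gives $D_{r^s}\le m(C/m)^s$ for all $m$, which is absurd.

Now let $b<c$ and $2b+c\ge1$. Then $\sigma=(1-c)/2$ satisfies $\sigma\le b$, and also $\sigma<a$ because $2a+c>2a+b\ge1$. Let $\Psi$ be the distribution function for independent ternary digits with probabilities $(\sigma,c,\sigma)$, and put $f(x_1,x_2)=\Psi(x_2)$. If $w$ has $j$ odd letters, the oscillation of $f$ on $K_w$ is at most $(\sigma/a)^jg(w)$. In particular, $f$ is $D$-Lipschitz.

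By the chain condition and the Arzel\`a--Ascoli argument, there is a Lipschitz curve $\gamma:[0,1]\to(K,D)$ from $p_1$ to $p_7$. We show that $(f\circ\gamma)'=0$ almost everywhere, which contradicts $f(p_1)\ne f(p_7)$.

Suppose $x$ has an address with infinitely many odd letters. Adjacent triadic intervals of equal length have comparable $\Psi$-increments, so Lemma \ref{adapt} gives $|f(y)-f(x)|=o(D(x,y))$ as $y\to x$. Thus $(f\circ\gamma)'(t)=0$ whenever $\gamma(t)$ is such a point.

All other points lie in one of the countably many sets $F_w(Z)$, where $Z$ is the attractor of $F_2,F_4,F_6,F_8$. The set $Z$ contains no vertex of the unit square, so its four pieces $F_i(Z)$ are disjoint. Fix $w$. By Lemma \ref{adapt}, there is $\delta>0$ such that, whenever $v$ extends $w$ by even letters, the $D$-distance from $F_v(Z)$ to the rest of $F_w(Z)$ is at least $\delta g(v)$.

Let $t$ be a density point of $T=\gamma^{-1}(F_w(Z))$ at which $f\circ\gamma$ is differentiable. Fix $L>0$, and take $v$ as above with $\gamma(t)\in F_v(Z)$ and $|v|\to\infty$. The gaps of $T$ in $J=[t,t+Lg(v)]$ have length $o(g(v))$. Since $\gamma$ is Lipschitz, eventually $\gamma(T\cap J)\subset F_v(Z)$. The last point $t'$ of $T\cap J$ satisfies $t'-t=(L-o(1))g(v)$ and $|f(\gamma(t'))-f(\gamma(t))|\le g(v)$. Hence $|(f\circ\gamma)'(t)|\le1/L$, and $L$ was arbitrary.
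\end{proof}

For the heat kernel we use three known results.
\begin{enumerate}
\item[(H1)] The measure $\mu$ is volume doubling for the Euclidean metric if and only if $(\mu_i)$ is axial \cite[Theorem 3.4.5]{Kig09}.
\item[(H2)] Let $\mu$ be volume doubling, $d$ quasisymmetric and $\beta>1$, and suppose that $R(x,y)V_d(x,d(x,y))\asymp d(x,y)^\beta$. Then $p_t(x,x)\asymp1/V_d(x,t^{1/\beta})$. If $d$ also satisfies the chain condition, then \eqref{HK} holds (\cite[Theorem 15.10]{Kig12}; see also \cite[Theorem 3.2.3]{Kig09}).
\item[(H3)] If \eqref{HK} holds, then $d$ satisfies the chain condition (Murugan \cite[Corollary 1.8 and Theorem 2.11]{Mur}).
\end{enumerate}
Small-time estimates extend to all $t>0$ here, because $p_{t_0}\asymp1$ implies $p_t\asymp1$ for $t\ge t_0$ by the semigroup property and conservativeness.

We also use three standard facts, valid since $K$ is connected (see \cite{Hei,Kig12}). Volume doubling is invariant under quasisymmetric changes of metric. For doubling $\mu$, such a change alters $V_d(x,d(x,y))$ only by a bounded factor. Finally, a doubling measure is reverse doubling.

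\begin{proof}[Proof of Theorem \ref{th5}]
Let $(\mu_i)$ be axial. As a function of $\beta$, $\lambda(r)$ is continuous and strictly increasing. It is less than $1$ at $\beta=1$ and tends to $3$ at infinity. So $\lambda(r)=1$ for a unique $\beta>1$. By Theorem \ref{th4}, $D=D_r$ is a quasisymmetric metric. With $w$ as in Lemma \ref{adapt},
\[
R(x,y)V_D(x,D(x,y))\asymp\rho^{-|w|}\mu(K_w)=g(w)^\beta\asymp D(x,y)^\beta .
\]
By (H2), $p_t(x,x)\asymp1/V_D(x,t^{1/\beta})$. If \eqref{cc} holds, Theorem \ref{th4} and (H2) give \eqref{HK} with $d=D$.

Conversely, suppose \eqref{HK} holds for a quasisymmetric metric $d$ and an exponent $\beta'>1$. Integrating the lower bound over the ball of radius $2t^{1/\beta'}$ shows that $\mu$ is volume doubling. By (H1) its weights are axial, so the previous paragraph applies. Comparing the two on-diagonal estimates at $t=d(x,y)^{\beta'}$, we find
\[
V_D\big(x,d(x,y)^{\beta'/\beta}\big)\asymp V_d(x,d(x,y))\asymp V_D(x,D(x,y)).
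\]
Reverse doubling gives $d^{\beta'}\asymp D^\beta$.

If $s=\beta/\beta'>1$, then $\diam_dK_w\le Cg(w)^s$, and so $d\le CD_{r^s}$. This contradicts Theorem \ref{th1}, since $\lambda(r^s)<1$. By (H3), $d$ satisfies the chain condition. If $s<1$, this gives $D\le Cm^{1-1/s}$ for all $m$, which is also impossible. Hence $\beta'=\beta$ and $d\asymp D$. Thus $D$ satisfies the chain condition, and \eqref{cc} follows from Theorem \ref{th4}.
\end{proof}

\end{document}
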